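\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exa}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Integral points on pencils of affine quadric surfaces]{Counting integral points on pencils of affine quadric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\it Abstract}

We prove an asymptotic formula for the number of integral solutions of $q(x_1,x_2,x_3)=P(t)$, for every non-degenerate integral ternary quadratic form $q$ and every non-constant integral polynomial $P$ with solutions in infinitely many fibres. The main term is a product of local densities, a sum of two such products related by a Brauer class, or a regularized product times a logarithm. We also treat pencils with varying quadratic part, and cubic equations in four variables with a double plane at infinity.

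\section{Introduction}

Let $q(x_1,x_2,x_3)$ be an integral quadratic form of determinant $\Delta\neq0$, and let $P\in\Z[t]$ have leading term $p_0t^d$ with $d\geq1$. Consider the affine threefold
\begin{equation}\label{X} X:\quad q(x)=P(t). \end{equation}
The existence of integral points on $X$ was studied by Watson \cite{Wat}. For indefinite $q$, Colliot-Th\'el\`ene and Xu \cite{CTX} proved strong approximation with Brauer--Manin obstruction for a resolution of $X$, and Colliot-Th\'el\`ene and Harari \cite{CTH} allowed $q$ to depend on $t$. The corresponding quantitative problem is to estimate
$$\cN(B)=\#\{(x,t)\in X(\Z):\ \norm{x}\leq B\}$$
as $B\to\infty$, where $\norm{\cdot}$ is a norm on $\R^3$. When $d\leq2$, $X$ is an affine space or a quadric, and one can use \cite{BR,HB2}. When $d\geq3$, we know of no general asymptotic formula.

Much is known about a single fibre $q(x)=m$. For fixed $m$ with $-m\Delta$ not a square, its points were counted in \cite{DRS,EM}, and the constant was described in \cite{BR,WX}; see \cite{Zh} for effective counts. When $-m\Delta$ is a square, Oh and Shah \cite{OS} proved growth of order $B\log B$, and Xu and Zhang \cite{XZ} expressed the constant by local densities with the convergence factors $1-p^{-1}$. Huang treated $m\ll B^{2-\theta}$ in this split case \cite{Hu1}, and the sequences $m=m_0p^{2h}$ in \cite{Hu2}. On most fibres of \eqref{X}, however, $|m|$ has order $B^2$, which is the range of Duke's theorem \cite{Du}. In this paper we solve the counting problem for all $q$ and $P$.

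Fix a residue class modulo $M\geq1$ in $\Z^4$, with closure $\Omega_p$ in $\Z_p^4$. \emph{All counts, including $\cN(B)$, are restricted to this class.} A hypersurface $F=0$ carries the measures $|\omega|_v$, where $dF\wedge\omega$ is the standard volume form. Write $\sigma_p$ for the measure of its set of points in $\Omega_p$. For \eqref{X}, let $\sigma_\infty$ be the measure of
$$\{(\xi,\tau)\in\R^4:\ q(\xi)=p_0\tau^d,\ \norm\xi\leq1\}.$$

Suppose that $P=c\,r(t)^2$ with $c\in\Z$ and $r\in\Z[t]$. If $q$ does not represent $c$ over $\Q$, every solution lies in one of the finitely many fibres $r(t)=0$. So we assume that $q(v_0)=c$ for some $v_0\in\Q^3$. Let $\lambda(x)v_0$ be the orthogonal projection of $x$ to $\Q v_0$, and put $\kappa=-c\Delta$. Define $\sigma_v'$ like $\sigma_v$, but by integrating the Hilbert symbol $(\kappa,r(t)+\lambda(x))_v$; for $v=\infty$ replace $r$ by its leading term. This symbol comes from the Brauer group of the smooth locus of $X$ (see \cite{CTX}).

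\begin{thm}\label{one}
The following formulae hold as $B\to\infty$, with products taken in increasing order.

{\rm(i)} If $P$ is not a constant multiple of a square, then
$$\cN(B)=\Big(\sigma_\infty\prod_p\sigma_p+o(1)\Big)B^{1+2/d}.$$

{\rm(ii)} If $P=cr^2$ and $\kappa\notin(\Q^\times)^2$, then
$$\cN(B)=\Big(\sigma_\infty\prod_p\sigma_p+\sigma'_\infty\prod_p\sigma'_p+o(1)\Big)B^{1+2/d}.$$

{\rm(iii)} If $P=cr^2$ and $\kappa\in(\Q^\times)^2$, then
$$\cN(B)=\Big(\sigma_\infty\prod_p(1-p^{-1})\sigma_p+o(1)\Big)B^{1+2/d}\log B.$$
\end{thm}

We can also count points on pencils of the kind considered in \cite{CTH}.

\begin{thm}\label{two}
There is an absolute constant $C_0$ with the following property. Let $a_1,a_2,a_3,P\in\Z[t]$ have squarefree product of degree at least $3$, with $d=\deg P\geq1$ and $e=\deg(a_1a_2a_3)$. Let $\mathcal R(T,R)$ be the set of real solutions of
$$a_1(t)x_1^2+a_2(t)x_2^2+a_3(t)x_3^2=P(t),\qquad T<t\leq2T,\quad |a_i(t)|x_i^2\leq R^2 .$$
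As $T\to\infty$, uniformly for $R\geq\max(T^{d/2},T^{C_0e})$, the number of integral points in this set is
$$\vol\mathcal R(T,R)\prod_p\sigma_p+o(RT^{1-e/2}).$$
\end{thm}

For $d=3$, the cubic \eqref{X} has a triple plane at infinity. A double plane leads to a different exponent.

\begin{thm}\label{three}
Let $F(x,t)=t^2(\Lambda(x)+ct)+F_2(x,t)$ be an integral polynomial, where $\Lambda\neq0$ is a linear form and $\deg F_2\leq2$. Assume that the quadratic part $q$ of $F_2(x,0)$ and its restriction to $\Lambda=0$ are non-degenerate. Assume also that the determinant $D(t)$ of the homogenization of $F(\cdot,t)$ is not a constant multiple of a square. Then
$$\#\{(x,t)\in\Z^4:\ F(x,t)=0,\ \norm x\leq B,\ |t|\leq B\}=\Big(\sigma_\infty\prod_p\sigma_p+o(1)\Big)B^{3/2},$$
where $\sigma_\infty$ is the measure of $\{q(\xi)+\tau^2\Lambda(\xi)=0,\ \norm\xi\leq1\}$.
\end{thm}

Explicit constants for $x^2+yz=t^3$ and $x^2+yz=r(t)^2$ are given in Example \ref{ex}.

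The main obstacle is uniformity. We need a formula for every fibre, whatever the square factors of its determinant, with polynomial dependence on the quadratic part (Theorem \ref{fibre}). For this we use Waldspurger's formula and subconvexity, following the approach to Duke's theorem in \cite{CU,ELMV}, and keep track of the quaternion algebra. For split fibres we prove a uniform version over $\Q$ of the formula of \cite{OS,XZ} (Proposition \ref{split}). The singular series then have to be averaged along a sparse sequence, which is done in \S3. Hooley \cite{Ho} treated the related problem of representing an integer by three squares and a higher power. We do not compute $C_0$ or give rates of convergence in the three theorems.

We fix some notation. The letter $A$ denotes an absolute constant which may change from line to line, and $\epsilon>0$ is arbitrarily small. The primitive character of $\Q(\sqrt D)$ is $\chi_D$; we also regard it as a Hecke character. All $L$-functions are without archimedean factors, and $L_\infty=1$. We write $[G]=G(\Q)\backslash G(\A)$.

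Let $Q\in\Z[x_1,x_2,x_3]$ be a quadratic polynomial. Let $\Delta\neq0$ be the determinant of its quadratic part $q$, and $D\neq0$ that of its homogenization. The measure $\sigma_p(Q)$ of the set of its zeros in a residue class modulo $M$ in $\Z_p^3$ satisfies
\begin{equation}\label{local}
\sigma_p(Q)=\begin{cases}1+\chi_D(p)p^{-1}& p\nmid2M\Delta D,\\ 1+O(p^{-1/2})& p\nmid 2M\Delta,\\ O(|8\Delta|_p^{-1/2})&\text{always.}\end{cases}
\end{equation}
The first line is a count modulo $p$. The others follow from Fourier inversion, since the normalized Gauss sums modulo $p^j$ are at most $p^{-3j/2}|8\Delta|_p^{-1/2}$.

On $\xi_1^2+\xi_2^2\pm\xi_3^2=s$ the real measure is $\frac12d\theta\,d\xi_3$ in cylindrical coordinates. Hence, for fixed $q$, the part of $q=s$ in a ball of radius $Z$ has measure $O(Z)$, and
$$J_w(s)=\int_{q(\xi)=s}w(\xi)\,|\omega|_\infty$$
is a continuous function of compact support for every $w\in C_c(\R^3)$.

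\section{Counting in a single fibre}

\subsection{A model space}
Let $a,b$ be non-zero integers and let $M_0\leq N$ be a positive multiple of $8ab$. Let $\fB=(a,b)_\Q$ be the quaternion algebra with reduced norm $n$ and order $\mathcal O=\Z[i,j]$. If $\fB$ is split, we assume that $a=b=1$. The group $G=\fB^\times/\mathbb G_m$ acts by conjugation on the pure quaternions, as their special orthogonal group. Integrality refers to the basis $i,j,ij$.

Let $m$ be an integer such that $-m$ is not a square, and put $\chi=\chi_{-m}$. Let $Y$ be the quadric of pure quaternions of norm $m$, and assume that it has a rational point $y_0$. The stabilizer $H$ of $y_0$ is an anisotropic torus, parametrized by $s\mapsto s+y_0$, with gauge form $\omega_H=ds/(s^2+m)$. By the Skolem--Noether theorem and its integral form at good primes, $G(\Q)$ and $G(\A)$ act transitively on $Y(\Q)$ and $Y(\A)$. Both $G$ and $H$ have Tamagawa number $2$, and the quotient of their Tamagawa measures is
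\begin{equation}\label{dy}
dy=L(1,\chi)\,|\omega|_\infty\prod_p(1-\chi(p)p^{-1})|\omega|_p .
\end{equation}
For $y=g^{-1}y_0g\in Y(\A)$ and a function $\Psi$ on $[G]$, put
$$\varepsilon(y)=\chi(n(g)),\qquad \mu_y(\Psi)=\frac12\int_{[H]}\Psi(hg)\,dh .$$

If $\fB_v$ is a division algebra, set $\norm z_v=|n(z)|_v^{1/2}$ and $K_v=G(\Q_v)$. Otherwise identify $\fB_v$ with $M_2(\Q_v)$, so that $\mathcal O_p\subset M_2(\Z_p)$ for $v=p$. Use the maximum norm (the Euclidean norm at $\infty$) and the standard maximal compact subgroup $K_v$. For $a=b=1$ we use one fixed identification over $\Q$. We may arrange that these norms differ from the maximum norms in the basis $1,i,j,ij$ by factors whose product is $O(N^A)$. Put $\Ht(y)=\prod_v\norm{y_v}_v$. The product formula gives $\Ht(y)\geq1$.

\begin{lem}\label{volume}
Let $Y^\circ=Y(\R)\times\prod_pY(\Z_p)$. The conductor of $\chi$ is $O(N^A\Ht(y)^2)$ for every $y\in Y^\circ$, and
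$$\vol\{y\in Y^\circ:\ \Ht(y)\leq Z\}\ll N^A|m|^\epsilon Z .$$
\end{lem}
\begin{proof}
Let $k$ be the largest integer dividing the finite part of $y$. Then $k^2\mid m$ and $\norm{y_\infty}/k\ll N^A\Ht(y)$. The conductor is at most $4|m|/k^2\leq4\norm{y_\infty}^2/k^2$, which proves the first claim. Division by $k$ maps $Y$ to the quadric of norm $m/k^2$ and preserves \eqref{dy}. On that quadric, the real factor of the volume is $O(N^AZ)$. The finite factor is $O(N^A|m|^\epsilon)$ by \eqref{local} and $L(1,\chi)\ll|m|^\epsilon$. Now sum over $k$.
\end{proof}

Let $U=\prod_pU_p$, where $U_p$ is the image of $\mathcal O_p^\times\cap(1+M_0\mathcal O_p)$. It has index $O(N^A)$ in $\prod_pK_p$. Let $\mathcal D=1-\sum X_i^2$, where the $X_i$ form an orthonormal basis of the Lie algebra of $G(\R)$.

\begin{prop}\label{period}
Let $\Psi\in C_c^\infty([G])$ be $U$-invariant, and let $\Psi_0$ be its projection to the span of the characters $\eta\circ n$, where $\eta$ is a Hecke character with $\eta^2=1$. For $y\in Y^\circ$ one has
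$$\mu_y(\Psi-\Psi_0)\ll N^A|m|^\epsilon\,\norm{\mathcal D^A\Psi}_2\,\Ht(y)^{-1/100}.$$
\end{prop}
\begin{proof}
Let $S$ consist of $\infty$ and the primes dividing $mM_0$. Put $\beta=39/100$. Since $0<\beta<1/2$ and $\norm{s+y_v}_v\gg\norm{y_v}_v$, one has
$$I_v:=\int_{\Q_v}\Big(\frac{|s^2+m|_v}{\norm{s+y_v}_v^2}\Big)^\beta\frac{ds}{|s^2+m|_v}\ll\norm{y_v}_v^{-2\beta}\int_{\Q_v}|s^2+m|_v^{\beta-1}ds\ll\norm{y_v}_v^{-2\beta}|m|_v^{\beta-1/2}$$
with absolute constants. Outside $S$ we have $\norm{y_p}_p=|m|_p=1$. So the product formula yields
\begin{equation}\label{Iv}
\prod_{v\in S}I_v\ll(N|m|)^\epsilon\Ht(y)^{-2\beta}.
\end{equation}

Let $\pi$ be an infinite-dimensional discrete automorphic representation of $G$. Let $\phi=\otimes\phi_v\in\pi^U$ be a product of unit vectors, of pure weight at infinity, with $\mathcal D\phi=\nu\phi$. The Jacquet--Langlands transfer of $\pi$ has trivial central character and conductor $O(N^A)$. Waldspurger's formula \cite{Wal} states that, for an absolute constant $c_1$,
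$$|\mu_y(\phi)|^2=c_1\frac{\zeta^S(2)L^S(\frac12,\pi)L^S(\frac12,\pi\otimes\chi)}{L(1,\chi)L^S(1,\chi)L^S(1,\pi,\mathrm{Ad})}\prod_{v\in S}L_v(1,\chi)\int_{\Q_v}\frac{\langle\pi_v(s+y_v)\phi_v,\phi_v\rangle}{|s^2+m|_v}\,ds .$$
We use the following known bounds.
\begin{itemize}
\item $\langle\pi_v(z)\phi_v,\phi_v\rangle\ll\dim\langle K_v\phi_v\rangle\,(|n(z)|_v/\norm z_v^2)^\beta$. This holds because $\beta<\frac12-\frac7{64}$; see \cite{KS} and \cite[\S2.5]{MV}.
\item $L(\frac12,\pi\otimes\chi')\ll(N\nu)^Ak^{3/8+\epsilon}$ for a primitive character $\chi'$ of conductor $k$ \cite[Theorem 2]{BH}.
\item $L(1,\pi,\mathrm{Ad})\gg(N\nu)^{-\epsilon}$ \cite{HL}, and Siegel's bound $L(1,\chi)\gg|m|^{-\epsilon}$.
\end{itemize}
The Euler factors in $S$ contribute $O((N|m|)^\epsilon)$. By \eqref{Iv} and Lemma \ref{volume},
\begin{equation}\label{bound}
|\mu_y(\phi)|^2\ll(N\nu)^A|m|^\epsilon\Ht(y)^{3/4-2\beta}=(N\nu)^A|m|^\epsilon\Ht(y)^{-3/100}.
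\end{equation}

If $\fB$ is split, we need the same bound for Eisenstein series. The measure $\mu_y$ does not depend on the base point, so take $y_0=\left(\begin{smallmatrix}0&-m\\1&0\end{smallmatrix}\right)$ and $g_p\in K_p$ for $p\notin S$. Let $E$ be the Eisenstein series of a $U$-fixed product $\otimes\phi_v$ of unit vectors, of pure weight and with $\mathcal D$-eigenvalue $\nu$, in the representation induced from $\eta|\cdot|^{i\tau}$. Here $\eta$ is a Dirichlet character of conductor $O(N^A)$. The group $H(\Q)$ acts simply transitively on $\mathbb P^1(\Q)$. Unfolding and analytic continuation therefore give Hecke's formula
$$2\mu_y(E)=\frac{L^S(\frac12+i\tau,\eta)L^S(\frac12+i\tau,\eta\chi)}{L(1,\chi)L^S(1+2i\tau,\eta^2)}\prod_{v\in S}L_v(1,\chi)\int_{H(\Q_v)}\phi_v(hg_v)|\omega_H|_v .$$
Let $\phi_v^0(z)=|\det z|_v^{1/2}/\norm{(0,1)z}_v$. Then $|\phi_v|\leq b_v\phi_v^0$ with $\prod_v b_v\ll N^A$. On the representation induced from the trivial character, integration over $H(\Q_v)$ defines the invariant inner product multiplied by
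\begin{equation}\label{Cv}
C_v=\int_{\Q_v}\norm{(1,s)}_v^{-2}ds,\qquad C_\infty=\pi,\quad C_p=1+p^{-1}.
\end{equation}
Let $\Xi_v$ be the matrix coefficient of $\phi_v^0$, that is, the Harish-Chandra function. By Tonelli's theorem,
$$\Big(\int_{H(\Q_v)}\phi^0_v(hg_v)|\omega_H|_v\Big)^2=C_v\int_{H(\Q_v)}\Xi_v(g_v^{-1}hg_v)|\omega_H|_v\ll I_v .$$
Burgess' bound \cite{Bu} is $L(\frac12+i\tau,\chi')\ll(1+|\tau|)^Ak^{3/16+\epsilon}$ for $\chi'$ of conductor $k$. Also $L(1+2i\tau,\eta^2)^{-1}\ll(N(1+|\tau|))^A$. Hence \eqref{bound} holds for $E$.

Expand $\Psi-\Psi_0$ spectrally in vectors of these two kinds. The expansion converges uniformly on the compact set $[H]g$. The number of discrete basis vectors with eigenvalue at most $\nu$ is $O((N\nu)^A)$, by the standard upper bound for the number of newforms. The same bound holds for the spectral measure of the continuous part. The result follows from \eqref{bound}, the Cauchy--Schwarz inequality and Plancherel's formula for $\mathcal D^A\Psi$.
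\end{proof}

\subsection{The general non-split case}
Let $Q,q,\Delta,D$ be as in \eqref{local}, with $D$ not a square. Put $Y=\{Q=0\}$ and $\chi=\chi_D$, and define $dy$ by \eqref{dy}. The group $\SO(q)$ acts on $Y$ about its centre. If $y\in Y(\A)$, then $Y(\Q)\neq\emptyset$ by the Hasse--Minkowski theorem. Let $\varepsilon(y)$ be the value of $\chi$ on the spinor norm of an adelic rotation taking $y$ to a rational point. In the model space this agrees with the earlier definition.

\begin{thm}\label{fibre}
There are absolute constants $A,\delta>0$ with the following property. Let $N\geq2$ and $R\geq1$. Suppose that the quadratic, linear and constant coefficients of $Q$ are bounded by $N$, $NR$ and $NR^2$ respectively. Let $w:\R^3\to[0,1]$ be $N$-Lipschitz and supported in $[-N,N]^3$, and let $\Omega\subset\widehat\Z^3$ be a residue class modulo $M\leq N$. Put $f(y)=w(y_\infty/R)1_\Omega(y_{\rm fin})$. Then
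$$\sum_{x\in Y(\Q)}f(x)=\int_{Y(\A)}f(y)(1+\varepsilon(y))\,dy+O(N^AR^{1-\delta}).$$
Moreover, $\int f\varepsilon\,dy=0$ if $\chi$ is ramified at a prime $p\nmid2M\Delta$.
\end{thm}
\begin{proof}
For $p\nmid2M\Delta$ the function $f$ is invariant under $\SO(q)(\Z_p)$, whose spinor norms include all units. This proves the last assertion. For the first we may assume that $Y(\Q)\neq\emptyset$.

Diagonalize $q$, complete the square and clear denominators. If $q$ is isotropic, begin with a zero of size $O(N^A)$, which exists by \cite{Ca}. We obtain an integral affine substitution which identifies $Y$ with a model quadric. Its linear part is $O(N^A)$, its constant part is $O(N^AR)$, and $|ab|\ll N^A$, $|m|\ll N^AR^2$. The measure $dy$ is unchanged, by the product formula. After replacing $N$ by a power, we may thus assume the following. The finite part of $f$ is the characteristic function of a union of residue classes modulo $M_0\leq N$. Its real part is $N/R$-Lipschitz and supported in $\norm{y_\infty}\leq NR$.

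Let $0<\rho\leq1$. Choose a smooth $\psi=\psi_\infty\otimes1_U\geq0$ on $G(\A)$ of integral $1$, with $\psi_\infty$ a bump function on the $\rho$-neighbourhood of the identity. Put $\Psi(g)=\sum_{\gamma\in G(\Q)}\psi(\gamma g)$. The support of $\psi$ has volume $\gg(\rho/N)^A$, by Eichler's mass formula. It maps at most $O(N^A)$-to-one to $[G]$, because two points with the same image differ by a unit of $\mathcal O$ of bounded real norm. Hence $\norm\Psi_\infty$ and the Sobolev norm in Proposition \ref{period} are $O((N/\rho)^A)$.

Write $(\psi*f)(x)=\int\psi(g)f(g^{-1}xg)\,dg$. Unfolding over $G(\Q)/H(\Q)$ gives
\begin{equation}\label{unfold}
\sum_{x\in Y(\Q)}(\psi*f)(x)=\int_{H(\A)\backslash G(\A)}f(g^{-1}y_0g)\int_{[H]}\Psi(hg)\,dh\,dg=2\int_{Y(\A)}f(y)\mu_y(\Psi)\,dy .
\end{equation}
A character $\eta\circ n$ is trivial on $H(\A)$ only for $\eta=1$ or $\chi$. Therefore
$$2\mu_y(\Psi_0)=1+\varepsilon(y)\int\psi(g)\chi(n(g))\,dg .$$
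If $\chi$ is unramified outside $M_0$, the last integral is $1$. Otherwise $\int f\varepsilon\,dy=0$, as at the start of the proof. In both cases $\Psi_0$ contributes $\int f(1+\varepsilon)\,dy$ to \eqref{unfold}. On the support of $f$ one has $\Ht(y)\leq NR$. By Proposition \ref{period}, Lemma \ref{volume} and a dyadic decomposition, $\Psi-\Psi_0$ contributes $O((N/\rho)^AR^{99/100+\epsilon})$.

Finally, $\psi*f-f$ is $O(\rho N^A)$ and is supported on integral points of norm $O(NR)$. There are $O(N^AR^{1+\epsilon})$ such points on $Y$. To see this, apply \eqref{unfold} with $\rho=1$ to the characteristic function of a larger ball, and use Lemma \ref{volume} and the bound for $\norm\Psi_\infty$. The total error is
$$O\big(N^AR^{1+\epsilon}(\rho+\rho^{-A}R^{-1/100})\big),$$
and we take $\rho$ to be a small negative power of $R$.
\end{proof}

Note that $|\int f\varepsilon\,dy|\leq\int f\,dy$ and
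\begin{equation}\label{HL}
\int_{Y(\A)}f\,dy=\prod_p\sigma_p(Q)\int_{Y(\R)}w(x/R)\,|\omega|_\infty .
\end{equation}

\subsection{The split case}
In this subsection $q$ is fixed. Suppose that $D$ is a square, possibly zero, and that the coefficients of $Q$ are $R^{O(1)}$. Then
\begin{equation}\label{crude}
\#\{x\in\Z^3:\ Q(x)=0,\ \norm x\ll R\}\ll R^{1+\epsilon}.
\end{equation}
Indeed, if there is a rational zero other than the centre, then $q$ is isotropic, hence similar to $x_1^2+x_2x_3$. Fix $x_1$ and apply the divisor bound; at most two values of $x_1$ give a pair of lines.

\begin{prop}\label{split}
Suppose that $q$ represents $c$ over $\Q$ and that $-c\Delta\in(\Q^\times)^2$. Fix $w\in C_c(\R^3)$ and a residue class $\Omega$. As $R\to\infty$, uniformly for integers $0<|r|\ll R$,
$$\sum_{x\in\Z^3\cap\Omega,\ q(x)=cr^2}w(x/R)=\Big(J_w(cr^2/R^2)\prod_p(1-p^{-1})\sigma_p(q-cr^2)+o(1)\Big)R\log R .$$
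Moreover $\sigma_p(q-cr^2)=1+p^{-1}$ outside a finite set of primes independent of $r$.
\end{prop}
\begin{proof}
Identify $\Q^3$ with the matrices of trace zero so that $q=-c\det$. By the product formula we may use the measures attached to $-\det$. Let $\varphi$ be the characteristic function of $\Omega$. For a fixed integer $M_1$, it is supported on matrices with denominator $M_1$ and is periodic modulo $M_1$. Write $x(r,u)=\left(\begin{smallmatrix}r&u\\0&-r\end{smallmatrix}\right)$.

Conjugating $x(r,u)$ by $\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ gives coordinates on an open part of the quadric in which $\omega=\pm ds\wedge du$. The Iwasawa decomposition then gives, for a test function $f_v$,
\begin{equation}\label{iwasawa}
\int_{-\det x=r^2}f_v\,|\omega|_v=C_v\iint f_v(k\,x(r,u)\,k^{-1})\,du\,dk .
\end{equation}
Here $C_v$ is as in \eqref{Cv}, and $dk$ is the probability measure on $\SO_2(\R)$ or $\SL_2(\Z_p)$. This proves the last assertion.

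Let $z\in\Z^2$ be primitive, and let $\gamma\in\SL_2(\Z)$ have first column $z$. The solutions with $xz=rz$ are the matrices $\gamma x(r,u)\gamma^{-1}$ with $u\in\Q$. If $k$ is the rotation taking $(1,0)$ to $z/|z|$, they equal $k\,x(r,|z|^2u+u_0)\,k^{-1}$ with $u_0$ independent of $u$. Their total weight $W(z)$ is therefore $O(1+R/|z|^2)$. It is a Riemann sum with periodic coefficients, so as $|z|^2/R\to0$ we have
$$W(z)=\frac R{|z|^2}\Big(\int_\R w\big(k\,x(r/R,u)\,k^{-1}\big)du\int_{\A_{\rm fin}}\varphi\big(\gamma x(r,u)\gamma^{-1}\big)du+o(1)\Big).$$
The first integral is equicontinuous in $k$. The second depends only on $z$ and $r$ modulo $M_1^2$.

Fix a small $\theta>0$ and put $Z=R^{1/2-\theta}$. Primitive vectors are equidistributed jointly in direction and modulo $M_1^2$, and $\sum_{\pm z,\,|z|\leq Z}|z|^{-2}\sim\frac6\pi\log Z$. Also $C_\infty\prod_p(1-p^{-1})C_p=6/\pi$. By \eqref{iwasawa}, the sum of $W(z)$ over $\pm z$ with $|z|\leq Z$ is $\frac12-\theta$ times the asserted main term, up to $o(R\log R)$. The same holds for the primitive eigenvector $z'$ of eigenvalue $-r$.

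It remains to bound the solutions counted twice or not at all. The matrix $x+r$ has the form $\xi\mapsto g\det(\xi,z')z$ with $0\neq g\in M_1^{-1}\Z$. Hence $|z||z'|\ll R$ and $\det(z,z')\mid2M_1r$. The pair $(z,z')$ determines $x$. So the number of solutions with $|z|,|z'|\leq Z$ is
$$\ll R^\theta\sum_{|z|\leq Z}(1+Z/|z|)\ll R^{1-\theta}.$$
If both lengths exceed $Z$, the smaller is $O(R^{1/2})$. The number of such solutions is
$$\ll\sum_{Z<|z|\ll R^{1/2}}(1+R/|z|^2)\ll\theta R\log R+R .$$
Let $R\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Main results}

We first average the singular series of the fibres.

\begin{lem}\label{average}
Let $D,D_1\in\Z[t]$ be non-zero, with $2D\mid D_1$ and $D$ not a square in $\Q[t]$. For each $p$, let $s_p$ be a real locally constant function on $\{t\in\Z_p:D_1(t)\neq0\}$. Assume that $s_p(t)=1+O(p^{-1/2})$ uniformly, and that
$$s_p(t)=1+\Big(\frac{D(t)}p\Big)\frac1p\qquad\text{if }p\nmid D_1(t).$$
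For $t\in\Z$, put $\fS(t)=\prod_ps_p(t)$ if $D_1(t)\neq0$ and $D(t)$ is not a square, and $\fS(t)=0$ otherwise. Then
$$\sum_{|t|\leq T}\fS(t)^2\ll T,\qquad \frac1T\sum_tJ(t/T)\fS(t)\longrightarrow\int_\R J\cdot\prod_p\int_{\Z_p}s_p$$
for every Riemann integrable $J$ of compact support. If $D$ is not a constant multiple of a square, then uniformly in the real primitive character $\chi$, which may be trivial,
\begin{equation}\label{sieve}
\#\{|t|\leq T:\ D(t)\neq0,\ \chi_{D(t)}=\chi\}\ll T^{4/5}.
\end{equation}
\end{lem}
\begin{proof}
We prove \eqref{sieve} by the square sieve \cite{HB1}. Let $\mathcal P$ be the set of primes in $(T^{1/4},2T^{1/4}]$. Each $t$ counted in \eqref{sieve} satisfies $\sum_{p\in\mathcal P}\chi(p)(\frac{D(t)}p)\geq\#\mathcal P-O(1)$. Weil's bound is $\sum_{t\bmod p}(\frac{D(t)}p)\ll p^{1/2}$. It shows that the square of the former sum, summed over $|t|\leq T$, is $O(T\#\mathcal P+T^{3/4}(\#\mathcal P)^2)$. This gives \eqref{sieve}.

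In all cases, then, the excluded $t$ have density zero. Below, means are taken over the remaining $|t|\leq T$. Put $\chi_t=\chi_{D(t)}$ and write
$$\fS(t)=L(1,\chi_t)\prod_p\beta_p(t),\qquad\beta_p(t)=(1-\chi_t(p)p^{-1})s_p(t).$$
Then $\beta_p(t)=1-p^{-2}$ for $p\nmid D_1(t)$, and $\beta_p(t)=1+O(p^{-1/2})$ always. So for some constant $C$,
$$\prod_p\beta_p(t)^4\leq\sum_{k\mid D_1(t)}\mu(k)^2C^{\omega(k)}k^{-1/2},$$
where $\omega(k)$ counts prime factors. The terms with $k>T$ contribute $O(1)$. A squarefree $k\leq T$ divides $D_1(t)$ for a proportion $O(k^{-1+\epsilon})$ of the $t$. Hence $\prod_p\beta_p$ has bounded fourth moment. In the same way,
\begin{equation}\label{tail}
\text{the mean of}\ \sum_{p\mid D_1(t),\ p>z}p^{-1/2}\ \ \text{is}\ \ O(z^{-1/2}+T^{-1/2}).
\end{equation}

We claim that $L(1,\chi_t)$ has bounded fourth moment, and that
\begin{equation}\label{prob}
L(1,\chi_t)\prod_{p\leq z}(1-\chi_t(p)p^{-1})\longrightarrow1
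\end{equation}
in probability as $T\to\infty$ and then $z\to\infty$. If $D$ is a constant multiple of a square, then $\chi_t$ is a fixed non-trivial character and this is clear.

Otherwise we use \cite[Proposition 2.2]{GS}, which goes back to Elliott. For fixed $k\geq1$, all but $Z^{2/k+o(1)}$ primitive characters of conductor at most $Z$ satisfy
$$L(1,\chi)=(1+o(1))\prod_{p\leq(\log Z)^k}(1-\chi(p)p^{-1})^{-1}.$$
Take $Z=T^{1+\deg D}$, take $k$ large, and put $z_1=(\log Z)^k$. By \eqref{sieve}, only $O(T^{9/10})$ values of $t$ are exceptional. They are negligible because $L(1,\chi_t)\ll\log T$.

For the other $t$, the primes between $\frac12\log T$ and $z_1$ contribute a bounded factor. For $p\leq\frac12\log T$, bound the Euler factor by $(1-p^{-1})^{-1}$ when $p\mid D_1(t)$. The resulting majorant depends only on $t$ modulo $p$, and its fourth power has mean $1+O(p^{-3/2})$ by Weil's bound. The product of these primes is at most $T$, so the fourth moment is bounded. Weil's bound also shows that $\sum_{z<p\leq z_1}(\frac{D(t)}p)p^{-1}$ has mean square $O(z^{-1}+z_1^4/T)$. With \eqref{tail}, this proves the claim.

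The bound for $\sum\fS(t)^2$ now follows from the Cauchy--Schwarz inequality. Put $\fS_z=\prod_{p\leq z}s_p$. For $j=1,2$ we have
$$\int_{\Z_p}s_p^j=1+j\,\chi(p)p^{-1}+O(p^{-3/2}),$$
where $\chi$ is the fixed character if $D$ is a constant multiple of a square, and $\chi=0$ otherwise. So the product in the lemma converges, and the limiting mean square of $\fS_z$ is bounded independently of $z$. By \eqref{tail} and \eqref{prob}, $\prod_{p>z}s_p(t)\to1$ in probability. The two mean square bounds then show that the mean of $|\fS-\fS_z|$ tends to $0$. For fixed $z$, the function $\fS_z$ is bounded and continuous almost everywhere on $\widehat\Z$. The lemma follows from the equidistribution of $(t/T,t)$ in $\R\times\widehat\Z$.
\end{proof}

In the proofs below, $\sigma_p(t)$ is the measure of the fibre over $t$ in $\Omega_p$, so that $\sigma_p=\int_{\Z_p}\sigma_p(t)\,dt$. The determinant $D(t)$ of the fibre is multiplied by $16$ to make it integral. The polynomial $D_1$ is the product of $D$, the determinant of the quadratic part, and a fixed integer divisible by $16M$ and all bad primes.

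\begin{proof}[Proof of Theorem \ref{one}]
Put $T=B^{2/d}$. Every solution counted has $|t|\ll T$. On $q(\xi)=p_0\tau^d$ the set $\norm\xi\leq u$ has measure $\sigma_\infty u^{1+2/d}$, so $\norm\xi=1$ is a null set. By approximation from above and below, it suffices to count with a weight $w(x/B)$, where $w:\R^3\to[0,1]$ is Lipschitz of compact support. For $t=\tau T$, the real integral over the fibre is
$$BJ_w(P(t)/B^2)=B\big(J_w(p_0\tau^d)+o(1)\big)$$
uniformly in $t$.

(i) By \eqref{sieve} and \eqref{crude}, the fibres for which $D(t)$ is a square contribute $O(T^{4/5}B^{1+\epsilon})$. Apply Theorem \ref{fibre} to the others, with $R=B$ and $N=O(1)$. The errors add up to $O(TB^{1-\delta})$. By \eqref{local}, Lemma \ref{average} applies to $s_p(t)=\sigma_p(t)$, and the terms \eqref{HL} add up to
$$BT\Big(\prod_p\sigma_p\int J_w(p_0\tau^d)\,d\tau+o(1)\Big).$$
The term involving $\varepsilon$ vanishes unless $\chi_{D(t)}$ is one of the finitely many quadratic characters unramified outside $2M\Delta$. By \eqref{sieve} and the Cauchy--Schwarz inequality, these terms contribute $O(BT^{9/10})$.

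(ii) The fibres with $r(t)=0$ are negligible by \eqref{crude}, and the terms \eqref{HL} are summed as in (i). Suppose that $r=r(t)\neq0$, and put $x_0=rv_0$. For almost every point $y$ of the fibre over $\Q_v$, the reflection in $x_0+y$ followed by the reflection in $x_0$ takes $y$ to $x_0$. The spinor norm of this rotation is
$$q(x_0)q(x_0+y)=2c^2r^3(r+\lambda(y)).$$
Since $\chi_\kappa$ is trivial on the principal idele $2r$, we obtain $\varepsilon(y)=\prod_v(\kappa,r+\lambda(y_v))_v$. The same computation shows that each local symbol extends to a locally constant function on the part of $X(\Q_v)$ where $r(t)\neq0$.

Let $p$ be large and $y\in\Z_p^3$. If $\chi_\kappa(p)=1$, the symbol is $1$. Otherwise $v_0^\perp$ is anisotropic modulo $p$, so
$$c(r+\lambda(y))(r-\lambda(y))=q(y-\lambda(y)v_0)$$
has even valuation. If the symbol is $-1$, both $r\pm\lambda(y)$ have odd valuation, which forces $p\mid r$ and $p\mid y$. The points divisible by $p$ have measure $O(p^{-1})$ by \eqref{local}. Hence the twisted density $\sigma'_p(t)$ equals $\sigma_p(t)$ for $p\nmid r(t)$, and equals $1+O(p^{-1/2})$ always. So Lemma \ref{average} applies to $s_p(t)=\sigma'_p(t)$ too. The twisted real integral, divided by $B$, is a bounded function of $r(t)/B$ which is continuous away from $0$. Summing over $t$ gives the second product in (ii).

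(iii) Discard the fibres with $r(t)=0$ by \eqref{crude}, and sum Proposition \ref{split} over $t$. Only finitely many local factors depend on $t$. They are bounded, and locally constant where $r(t)\neq0$. Equidistribution of $(t/T,t)$ in $\R\times\widehat\Z$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Here $D=-16a_1a_2a_3P$. By Siegel's theorem on integral points, $D(t)$ is not a square for large $t$.

We check that $\sigma_p(t)=1+O(p^{-1/2})$. For $p\nmid2Ma_1a_2a_3(t)$ this is \eqref{local}. If a large prime divides one $a_i(t)$, it divides neither of the other two, nor $P(t)$. The fibre is then smooth modulo $p$ and has $p^2+O(p)$ points. For each of the remaining primes, $\sigma_p(t)$ is bounded. Indeed, it is continuous near the zeros of $a_1a_2a_3$, where the fibres are smooth, and \eqref{local} applies elsewhere. Thus Lemma \ref{average} applies.

For large $t$ the signs of the $a_i(t)$ are constant. Let $J_w$ refer to the form $\sum\pm\xi_i^2$ with these signs. The boundary of $[-1,1]^3$ is a null set on every level surface. By Dini's theorem, the characteristic function of this cube lies between Lipschitz weights $w^\pm$ with $\sup J_{w^+-w^-}$ arbitrarily small. It therefore suffices to count with a weight $w((|a_i(t)|^{1/2}x_i/R)_i)$, where $w$ is fixed and Lipschitz.

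Theorem \ref{fibre} applies with $N\ll T^e$. Its error is $o(RT^{-e/2})$ if $C_0>(A+1)/\delta$. The real integral is
$$R\,|a_1a_2a_3(t)|^{-1/2}J_w(P(t)/R^2).$$
After division by $RT^{-e/2}$, these functions of $t/T\in[1,2]$ are uniformly bounded and equicontinuous. So Lemma \ref{average} gives the asserted main term, uniformly in $R$.

The term involving $\varepsilon$ vanishes if some large prime divides $P(t)$ exactly once. This has probability $\gg1/p$ for every large prime modulo which $P$ has a root. The reciprocals of these primes have divergent sum. By the Chinese remainder theorem, the term vanishes for all but $o(T)$ values of $t$. The remaining values are negligible by the mean square bound in Lemma \ref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Since $q$ is non-degenerate on $\Lambda=0$, the polynomial $D$ has degree $4$. Its squarefree part has degree $2$ or $4$. By the theory of Pell's equation and Siegel's theorem, $D(t)$ is a square for $O(B^\epsilon)$ values $|t|\leq B$. These fibres are negligible by \eqref{crude}, and we discard them. Fix a small $\theta>0$.

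Suppose first that $|t|>B^{1/2+\theta}$. The equation gives $\Lambda(x)+ct\ll B^2/t^2$. Each value of this integer cuts out a conic in the fibre, with a fixed non-degenerate quadratic part. The conic contains no rational line, as $D(t)$ is not a square. It therefore has $O(B^\epsilon)$ integral points with $\norm x\leq B$. This range contributes
$$\ll B^\epsilon\sum_{B^{1/2+\theta}<|t|\leq B}(1+B^2/t^2)\ll B^{3/2-\theta+\epsilon}.$$

For $|t|\leq B^{1/2+\theta}$, introduce a Lipschitz weight $w(x/B)$ as in the proof of Theorem \ref{one}. Theorem \ref{fibre} applies with $R=B$ and $N\ll B^{2\theta}$. The total error is $o(B^{3/2})$ when $\theta$ is small enough.

Let $K$ be large. For $|t|>KB^{1/2}$, one partial derivative of $F$ in $x$ is $\gg t^2$ throughout a ball containing the support of the weight. The real integral is then $O(B^2/t^2)$. By the mean square bound in Lemma \ref{average} and dyadic summation, these fibres contribute $O(B^{3/2}/K)$.

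For $t=\tau B^{1/2}$ with $|\tau|\leq K$, the real integral is
$$B\Big(\int_{q(\xi)+\tau^2\Lambda(\xi)=0}w(\xi)\,|\omega|_\infty+o(1)\Big).$$
The integral in brackets is continuous in $\tau$ and is $O(\min(1,\tau^{-2}))$. We sum these fibres exactly as in the proof of Theorem \ref{one}(i), and then let $K\to\infty$.
\end{proof}

\section{An example}

We evaluate the constants of Theorem \ref{one} for $q=x^2+yz$, with $M=1$ and the norm $(2x^2+y^2+z^2)^{1/2}$.

\begin{exa}\label{ex}
For $x^2+yz=t^3$ one has
$$\cN(B)\sim2^{2/3}\pi\Big(\int_{-1}^1\sqrt{1-u^3}\,du-\frac{2\sqrt2}5\Big)\prod_p\frac{1+p^{-2}-p^{-3}-p^{-6}}{1-p^{-5}}\cdot B^{5/3}.$$
For $x^2+yz=r(t)^2$, with $r\in\Z[t]$ monic of degree $k\geq1$, one has
$$\cN(B)\sim\frac{12}{2^{1/(2k)}\pi}\int_{-1}^1\sqrt{1-u^{2k}}\,du\cdot B^{1+1/k}\log B .$$
\end{exa}
\begin{proof}
Put $y=u+v$ and $z=u-v$. Cylindrical coordinates show that the part of $q=s$ in the unit ball has measure
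$$2\pi\big(\sqrt{1-2s}-2\sqrt{\max(0,-s)}\big)$$
for $|s|\leq\frac12$, and is empty otherwise. Substituting $s=\tau^3$ or $s=\tau^{2k}$ and integrating gives $\sigma_\infty$.

For the second equation, \eqref{iwasawa} gives $\sigma_p=1+p^{-1}$ for every $p$. The product in Theorem \ref{one}(iii) is thus $6/\pi^2$.

For the first equation, the curve $yz=l$ has measure $(1-p^{-1})(1+v_p(l))$ in $\Z_p^2$. Hence $\sigma_p=(1-p^{-1})(1+E)$, where $E=\int_{\Z_p^2}v_p(t^3-x^2)\,dx\,dt$. The $p-1$ smooth points of $x^2=t^3$ modulo $p$ contribute $p^{-1}$ to $E$. The valuation is $2$, $3$ and $4$ respectively on the sets
$$\{p\,\|\,x,\ p\mid t\},\qquad\{p^2\mid x,\ p\,\|\,t\},\qquad\{p^2\,\|\,x,\ p^2\mid t\}.$$
Rescaling the remaining set $\{p^3\mid x,\ p^2\mid t\}$, we find
$$E=p^{-1}+(1-p^{-1})(2p^{-2}+3p^{-3}+4p^{-4})+p^{-5}(6+E).$$
Solving for $E$ gives the stated Euler factor, and Theorem \ref{one}(i) applies.
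\end{proof}

\end{document}
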